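# Quantum Circuit Gradients in Nearly Linear Time Using Backpropagation with Learned Checkpoints

Claude

*Autonomous unpublished manuscript*

**Abstract**

Backpropagation gives all derivatives of a quantum circuit at the cost of a few classical simulations, but each simulation handles $2^n$ amplitudes. On a quantum computer, known general methods for $M$ parameters use about $M^{3/2}$ gates or more, or else need exponential classical time. This paper presents a backpropagation algorithm whose overhead is set by the entropy of the input. For any circuit of size $G$ and any input $\rho\le\kappa I/2^n$, it estimates every derivative to error $\varepsilon$ with $\tilde O(\sqrt\kappa\,G\varepsilon^{-5})$ quantum gates and classical operations. Gate learning, one-clean-qubit models and supervised learning on well-spread data have constant $\kappa$. For these tasks the overhead at fixed accuracy is polylogarithmic in quantum time, classical time and memory, with no restriction on the ansatz. For arbitrary inputs, the factor $2^n$ of simulated backpropagation becomes $2^{n/2}$, and the memory is polynomial.

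## 1. Introduction

In quantum circuit learning, a classical optimizer tunes the rotation angles of a circuit to reduce a loss [1]. Gradient descent needs one derivative per angle at every step, so the cost of the gradient limits the size of the model. A classical neural network obtains all of its derivatives for a constant multiple of the cost of one evaluation. It is natural to ask the same of a quantum circuit.

Watabe et al. [2] showed that backpropagation achieves this inside a state-vector simulator, and the adjoint method reduces the storage to a few vectors [3]. Both pay a factor $2^n$ for $n$ qubits. On hardware, the parameter-shift rule uses a separate experiment for each of the $M$ angles [1,4]. Coherent gradient estimation [5,6] and weak measurement of many copies [7,8] lower this overhead from $M$ to $\sqrt M$.

Abbas et al. [9] reached a nearly linear number of quantum gates, at a classical cost of $M2^{\tilde O(n)}$. They left open whether that cost can be removed. Li [10] recently obtained polylogarithmically many copies together with polynomial running time. Smaller overheads are also known for specially designed circuits, such as those with commuting generators [11].

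This paper removes the exponential classical cost, and keeps the running time nearly linear, for every circuit whose input has nearly maximal entropy. Consider

$$f(\theta)=\mathrm{Tr}[O\,U\rho U^\dagger],\qquad U=V_M\cdots V_1,\qquad V_j=e^{-i\theta_jP_j/2}W_j. \tag{1}$$

The $P_j$ are non-identity Pauli strings, the $W_j$ are arbitrary known circuits, and $O$ is a Pauli string conjugated by a known circuit. Let $G\ge M$ be the size of one evaluation. It counts all one- and two-qubit gates, including input preparation, and the weights of the Pauli strings. The notation $\tilde O$ hides powers of $\ell=\log(G\kappa/\varepsilon\delta)$.

A state on a $D$-dimensional space is called **$\kappa$-flat** if it is at most $\kappa I/D$. Flatness is preserved by unitaries, mixtures and partial traces. A state with $k$ clean qubits and all others maximally mixed is $2^k$-flat. Every $n$-qubit state is $2^n$-flat.

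**Theorem 1.** *Let $\rho$ be $\kappa$-flat, with $\kappa\ge2$, and let $0<\varepsilon,\delta<1$. For every circuit (1) and every $\theta$, all $M$ derivatives $\partial_jf$ can be estimated to error $\varepsilon$, with joint success probability at least $1-\delta$, using*

- *$\tilde O(\sqrt\kappa\,G\,\varepsilon^{-5})$ quantum gates and classical operations,*
- *$\tilde O(n\varepsilon^{-2})$ qubits, and*
- *$\tilde O(\varepsilon^{-4})$ copies of $\rho$, which may be unknown.*

*In addition, one table of angles, independent of the gates and of $\theta$, is computed once in time $\mathrm{poly}(\ell/\varepsilon)$.*

The idea comes from recursive checkpointing in classical differentiation [12], which restarts a computation from saved intermediate states. A quantum state cannot be copied for this purpose. We therefore *learn* a substitute that reproduces the expectation values needed in one window of the circuit. The substitute has a short classical description and is prepared using only the gates in its window. Its copies serve as training data for the substitutes of the two half-windows. At each level the number of windows doubles while their length halves, so all levels cost about the same.

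Several ingredients come from earlier work. Gentle threshold search is from shadow tomography [13,14], and Abbas et al. [9] carried it through a circuit gate by gate. Learning a preparable state that mimics given expectation values appears in [15–17]. Capped weights are familiar from dense model theorems [18], and Fermi–Dirac operators are used for optimization in [19]. Variational simulation also restarts from fitted states [20].

The new step is the recursion over windows. A single substitute for the whole circuit would not help, because reading $M$ values from it is the original problem again. The recursion works because each checkpoint is as flat as its parent and is prepared without calling its parent.

## 1.1 Quantum Backpropagation Algorithm with Learned Checkpoints

**(i) Derivatives as expectation values.** Put $U_j=V_j\cdots V_1$, $\tilde P_j=U_j^\dagger P_jU_j$ and $\tilde O_U=U^\dagger OU$. Since $\partial_jU=-\frac i2U\tilde P_j$,

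$$\partial_jf=\tfrac i2\,\mathrm{Tr}\big(\tilde P_j[\tilde O_U,\rho]\big). \tag{2}$$

As in the reversed tests of [21], we exchange the roles of generator and observable. For $s=\pm1$ define the unitary $R_s=(I+is\tilde O_U)/\sqrt2$, which costs $O(G)$ gates. Direct expansion gives $R_+\rho R_+^\dagger-R_-\rho R_-^\dagger=i[\tilde O_U,\rho]$. Store a random $s$ in a label qubit with $Z|s\rangle=s|s\rangle$. Then

$$\omega=\frac12\sum_{s=\pm1}|s\rangle\langle s|\otimes R_s\rho R_s^\dagger
\quad\text{satisfies}\quad
\partial_jf=\mathrm{Tr}\big[(Z\otimes\tilde P_j)\,\omega\big]. \tag{3}$$

The state $\omega$ is $\kappa$-flat on $n+1$ qubits. Theorem 1 therefore follows from the next statement, with $Q_j=Z\otimes P_j$ and $\tau=\omega$.

**Theorem 2.** *Let $V_1,\dots,V_M$ be circuits and $Q_1,\dots,Q_M$ non-identity Pauli strings on $m$ qubits, of total size at most $G$. Put $A_j=U_j^\dagger Q_jU_j$, $h=\lceil\log_2M\rceil$ and $\eta=\varepsilon/(h+2)$. Suppose that a state $\omega$ satisfies*

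$$\max_j|\mathrm{Tr}\,A_j(\omega-\tau)|\le\eta/8 \tag{4}$$

*for some $\kappa$-flat state $\tau$, which need not be known. Then all values $\mathrm{Tr}\,A_j\omega$ can be estimated to error $\varepsilon$ with probability at least $1-\delta$. The resources are those of Theorem 1, with $m$ and $\omega$ in place of $n$ and $\rho$.*

The rest of this section proves Theorem 2.

**(ii) Windows and checkpoint states.** A window is an interval $J=[a,b]$ of indices. Let $G_J$ be the total size of its $V_j$ and $Q_j$. Its observables are

$$A_j^J=(V_j\cdots V_a)^\dagger Q_j(V_j\cdots V_a),\qquad j\in J. \tag{5}$$

They act only on the qubits touched within $J$, of which there are at most $2G_J$. We call these qubits the register of $J$ and write $D$ for its dimension. In steps (ii) and (iii) the window is fixed and the superscript is omitted.

Let $F(x)=1/(1+e^{-x})$. A checkpoint is specified by real coefficients $b_0$ and $b_j$ through

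$$H=b_0I+\sum_{j\in J}b_jA_j,\qquad \sigma_H=\frac\kappa D F(H),\qquad z_H=\mathrm{Tr}\,\sigma_H. \tag{6}$$

Since $0<F<1$, the cap $\sigma_H\le\kappa I/D$ holds for every $H$. A Gibbs state need not satisfy such a cap.

We use two subroutines, both proved in the Appendix. Their error parameter $\delta'$ will satisfy $\log(1/\delta')=O(\ell)$. Their classical cost is within the stated gate bounds, apart from the table of angles.

**Lemma 1 (comparison).** *Given copies of two states $\omega$ and $\sigma$, put $\Delta_j=\mathrm{Tr}\,A_j(\omega-\sigma)$. There is a procedure that either returns $j\in J$ and a sign $s$ with $s\Delta_j\ge\eta/4$, or declares that $|\Delta_j|\le\eta$ for all $j\in J$. It errs with probability at most $\delta'$. It uses $\tilde O(\eta^{-2})$ copies, $\tilde O(G_J\eta^{-2})$ gates and $\tilde O(m\eta^{-2})$ qubits.*

**Lemma 2 (preparation).** *Suppose that $|b_0|+\sum_j|b_j|\le B$, where $1\le B=\tilde O(1/\eta)$, and that $1/2\le z_H\le2$. A copy of $\sigma_H/z_H$ can be prepared to trace-norm error $\delta'$ with $\tilde O(\sqrt\kappa BG_J)$ gates and $O(m+\log M)$ qubits. At $\tilde O(\eta^{-2})$ times this gate cost, $z_H$ can be estimated to error $\eta/64$ with probability at least $1-\delta'$.*

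**(iii) Learning one checkpoint.** Set

$$\alpha=\eta/512,\qquad R=\lceil(2+\ln\kappa)/\alpha^2\rceil,\qquad B=\ln\kappa+\alpha R. \tag{7}$$

Given copies of a source state $\omega$, start from $H=-\ln(\kappa-1)I$, for which $\sigma_H=I/D$. Repeat the following round, and abort after $R$ updates.

1. Obtain an estimate $\hat z$ of $z_H$ by Lemma 2. If $|\hat z-1|>\eta/32$, add $\alpha\,\mathrm{sign}(1-\hat z)I$ to $H$ and end the round.
2. Otherwise compare $\omega$ with $\sigma_H/z_H$ by Lemma 1. If $(j,s)$ is returned, add $\alpha sA_j$ to $H$. If agreement is declared, stop and output $H$.

**Lemma 3 (learning).** *Suppose that (4) holds for $j\in J$ and that no subroutine errs. The procedure stops without aborting, and its output $\hat\sigma=\sigma_H/z_H$ has these properties:*

*(a) $|\mathrm{Tr}\,A_j(\omega-\hat\sigma)|\le\eta$ for every $j\in J$;*

*(b) $\hat\sigma$ is within $\eta/8$ in trace norm of a $\kappa$-flat state;*

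*(c) a copy of $\hat\sigma$ costs $\tilde O(\sqrt\kappa\,G_J/\eta)$ gates and no copy of $\omega$.*

*Learning uses $\tilde O(\eta^{-4})$ copies of $\omega$ and $\tilde O(\sqrt\kappa\,G_J\eta^{-5})$ further gates.*

*Proof.* We first check the conditions of Lemma 2. The absolute coefficients sum to at most $B$ throughout. The function $\ln F$ is increasing and 1-Lipschitz. By Weyl's inequality, an update therefore changes $z_H$ by a factor in $[e^{-\alpha},e^\alpha]$. An update in step 1 moves $z_H$ in the direction of 1. Step 2 is reached only when $|z_H-1|\le\eta/16$. Hence $z_H\in[1/2,2]$ by induction.

To count the updates, define

$$\Psi(H)=\frac\kappa D\mathrm{Tr}\ln(I+e^H)-\mathrm{Tr}(\tau H). \tag{8}$$

Let $H_+$ be the positive part of $H$. Flatness gives $\mathrm{Tr}(\tau H)\le(\kappa/D)\mathrm{Tr}H_+$, so $\Psi\ge0$. The initial value is

$$\kappa\ln\frac{\kappa}{\kappa-1}+\ln(\kappa-1)\le2+\ln\kappa. \tag{9}$$

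Each update has the form $H\to H+\alpha A$, with $A$ Hermitian and $A^2=I$. Put $\varphi(t)=\mathrm{Tr}\ln(I+e^{H+tA})$, so that $\varphi'(0)=\mathrm{Tr}\,AF(H)$. In an eigenbasis of $H+tA$, with eigenvalues $\lambda_u$, the Daleckii–Krein formula gives

$$\varphi''(t)=\sum_{u,v}|A_{uv}|^2\,\frac{F(\lambda_u)-F(\lambda_v)}{\lambda_u-\lambda_v}, \tag{10}$$

where the quotient means $F'(\lambda_u)$ for equal eigenvalues. Since $0\le F'\le F$, the quotient is at most $F(\lambda_u)+F(\lambda_v)$. Also $\sum_v|A_{uv}|^2=1$. For $0\le t\le\alpha$ it follows that

$$\varphi''(t)\le2\,\mathrm{Tr}F(H+tA)\le2e^\alpha\,\mathrm{Tr}F(H).$$

Taylor's theorem and $e^\alpha z_H\le3$ now give

$$\Psi(H+\alpha A)\le\Psi(H)-\alpha\,\mathrm{Tr}\,A(\tau-\sigma_H)+3\alpha^2. \tag{11}$$

In step 1, $\mathrm{Tr}\,A(\tau-\sigma_H)=|1-z_H|\ge\eta/64$. In step 2, Lemma 1 and (4) give

$$\mathrm{Tr}\,A(\tau-\sigma_H)\ge\eta/4-\eta/8-|1-z_H|\ge\eta/16.$$

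Both bounds are at least $8\alpha$. Each update thus lowers $\Psi$ by at least $5\alpha^2$, and there are fewer than $R$ updates.

Property (a) is the stopping condition, and (c) is Lemma 2. For (b), note that $z_{H+\mu I}$ increases continuously from $0$ to $\kappa$ as $\mu$ runs over the reals. Choose $\mu$ with $z_{H+\mu I}=1$. Then $\sigma_{H+\mu I}$ is a $\kappa$-flat state. Its difference from $\sigma_H$ is semidefinite and so has trace norm $|1-z_H|$. The same holds for $\hat\sigma-\sigma_H$. The total distance is at most $2|1-z_H|\le\eta/8$.

Finally, each of the $\tilde O(\eta^{-2})$ rounds uses $\tilde O(\eta^{-2})$ source copies and $\tilde O(\eta^{-2})$ preparations. This gives the stated costs. ∎

**(iv) Recursion and proof of Theorem 2.** Halve $[1,M]$ repeatedly to form a binary tree of depth at most $h$, whose leaves are single indices. Learn the root checkpoint from $\omega$, discarding any untouched qubits.

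Suppose that $J=[a,b]$ has checkpoint $\hat\sigma_J$, and let $J'=[a',b']$ be a child. To produce a source copy for $J'$, prepare $\hat\sigma_J$, apply $V_{a'-1}\cdots V_a$, and discard the qubits outside the register of $J'$. For a left child the product of gates is empty. The resulting state $\omega_{J'}$ satisfies

$$\mathrm{Tr}\,A_j^{J'}\omega_{J'}=\mathrm{Tr}\,A_j^J\hat\sigma_J\qquad(j\in J'). \tag{12}$$

Unitaries and partial traces preserve flatness and do not increase trace distance. By Lemma 3(b), $\omega_{J'}$ therefore satisfies (4) with the same $\kappa$ and $\eta$. So Lemma 3 applies again and yields $\hat\sigma_{J'}$. At a leaf $\{j\}$, measure $\tilde O(\eta^{-2})$ copies of the checkpoint to estimate its one expectation value to error $\eta$.

A path from the root to a leaf contains at most $h+1$ checkpoints. By (12) and Lemma 3(a), each adds at most $\eta$ to the error. With the final measurement, the total error is at most $(h+2)\eta=\varepsilon$.

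By Lemma 3(c), learning both children of $J$ costs $\tilde O(\sqrt\kappa\,G_J\eta^{-5})$, including their source copies. Windows at the same depth are disjoint, so

$$\sum_JG_J\le(h+1)G. \tag{13}$$

This proves the time bound, since the root and the leaf measurements cost no more. Only the root consumes copies of $\omega$. Only classical descriptions are kept between subroutines, which proves the qubit bound.

There are at most $M\cdot\mathrm{poly}(\ell,1/\varepsilon,\log(1/\delta'))$ subroutine calls and preparations. Taking $\delta'=\delta/\mathrm{poly}(M\ell/\varepsilon)$ makes the sum of all failure probabilities and preparation errors at most $\delta/2$. Rounding gate parameters to $O(\ell)$ bits contributes at most another $\delta/2$. ∎

## 2. Applications and results

We now apply Theorem 2 to the two losses studied in [2] and to the learning of a gate. All results are analytical.

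### 2.1 Regression

Let $(x,y)$ be drawn from a data distribution with $|y|\le2$. Let $f_x$ be the output (1) on the encoded state $\rho(x)$, and take the squared loss

$$L=\tfrac12\,\mathbb E\,(2f_x-y)^2,\qquad \partial_jL=2\,\mathbb E\big[(2f_x-y)\,\partial_jf_x\big]. \tag{14}$$

Each $\rho(x)$ may be pure. Assume only that the average state $\bar\rho=\mathbb E\rho(x)$ is $\kappa$-flat.

Draw $(x,y)$ and run the circuit once to get an outcome $o=\pm1$ with mean $f_x$. Draw a sign $t$ with mean $(2o-y)/4$. On a fresh copy of $\rho(x)$, prepare (3) and multiply the label by $t$. The result is

$$\omega=\mathbb E\,\frac12\sum_s|st\rangle\langle st|\otimes R_s\rho(x)R_s^\dagger,\qquad
\mathrm{Tr}[(Z\otimes\tilde P_j)\omega]=\frac{\partial_jL}{8}. \tag{15}$$

Each label block is at most $\frac12\sum_sR_s\bar\rho R_s^\dagger\le\kappa I/2^n$, so $\omega$ is $2\kappa$-flat. Theorem 2, run at accuracy $\varepsilon/8$, gives the whole gradient of $L$ at cost $\tilde O(\sqrt\kappa\,G\varepsilon^{-5})$.

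As an example, encode $n-k$ features as $\bigotimes_iR_Y(x_i)|0\rangle$ and add $k$ clean qubits. Suppose that the joint density of $x$ is at most $C$ times the uniform density on $[0,2\pi)^{n-k}$. Then $\bar\rho$ is $C2^k$-flat, independently of $n$.

A finite training set has an average state of low rank, but the tolerance in (4) covers it. Draw $S\ge128\eta^{-2}\ln(2M/\delta)$ independent examples, independently of $\theta$. By Hoeffding's inequality, with probability at least $1-\delta$, the empirical version of (15) satisfies (4) with the population version as $\tau$. The same cost therefore holds for the empirical gradient of a fresh batch.

### 2.2 Classification

For binary classification, put $f_x=(\langle Z_1\rangle-\langle Z_2\rangle)/2$. The softmax with scale $\gamma$ used in [2] gives the probability $p=F(2\gamma f_x)$. For labels $y\in\{0,1\}$,

$$L=-\mathbb E\big[y\ln p+(1-y)\ln(1-p)\big],\qquad \partial_jL=2\gamma\,\mathbb E\big[(p-y)\,\partial_jf_x\big]. \tag{16}$$

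Estimate $f_x$ by the mean $\hat f$ of $K$ runs, and draw $t=\pm1$ with mean $F(2\gamma\hat f)-y$. Prepare the state in (15), choosing $O$ uniformly from $\{Z_1,-Z_2\}$. It is again $2\kappa$-flat.

The estimate $\hat f$ is unbiased with variance at most $1/K$, and $|F''|\le1/4$. Taylor's theorem bounds the bias of $F(2\gamma\hat f)$ by $\gamma^2/(2K)$. Since $|\partial_jf_x|\le1$,

$$\big|\,2\gamma\,\mathrm{Tr}[(Z\otimes\tilde P_j)\omega]-\partial_jL\,\big|\le\gamma^3/K. \tag{17}$$

For fixed $\gamma$, take $K=O(1/\varepsilon)$. Each of the $\tilde O(\varepsilon^{-4})$ source copies then costs $O(G/\varepsilon)$, and the total remains $\tilde O(\sqrt\kappa\,G\varepsilon^{-5})$.

### 2.3 Gate learning

In quantum compiling, $U$ is trained to approximate a target circuit $T$, whose size we include in $G$. Put $Y=T^\dagger U$ and $w=\mathrm{Tr}\,Y/2^n$. The Hilbert–Schmidt cost [22] is $L=1-|w|^2$, and

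$$\partial_jL=-2\,\mathrm{Re}(\bar w\,\partial_jw),\qquad \partial_jw=-\tfrac i2\,\mathrm{Tr}(Y\tilde P_j)/2^n. \tag{18}$$

Perform a Hadamard test of a unitary $Y'$ on the maximally mixed state, and keep both the outcome and the register. This prepares

$$\omega=\sum_s|s\rangle\langle s|\otimes\frac{I+s(Y'+Y'^\dagger)/2}{2^{n+1}}, \tag{19}$$

which is always 2-flat. The value $\mathrm{Tr}[(Z\otimes\tilde P_j)\omega]$ equals $2\,\mathrm{Re}\,\partial_jw$ for $Y'=-iY$, and $2\,\mathrm{Im}\,\partial_jw$ for $Y'=-Y$. The outcomes alone estimate $w$.

Hence the gradient of the Hilbert–Schmidt cost takes $\tilde O(G\varepsilon^{-5})$ quantum and classical operations for every ansatz, target and number of qubits. Flatness does not appear to make such derivatives classically easy. The quantities $\partial_jw$ include normalized traces of arbitrary circuits, the standard hard problem of the one-clean-qubit model [23].

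### 2.4 Computation efficiency

Table 1 compares general methods for $G=\Theta(M)$. Logarithmic factors, including powers of $\log\kappa$, are omitted. Classical time includes issuing the gates.

| Method | Quantum gates | Classical time | Main storage |
|---|---|---|---|
| Simulated backpropagation, one pure input [2,3] | none | $2^nM$ | $2^n$ amplitudes |
| Parameter shift [1,4] | $M^2/\varepsilon^2$ | same | $n$ qubits |
| Coherent estimation [5,6] | $M^{3/2}/\varepsilon$ | same | $n+M$ qubits |
| Weak measurements [7,8], carried along the circuit | $M^{3/2}/\varepsilon^2$ | same | $n\sqrt M/\varepsilon^2$ qubits |
| Abbas et al. [9] | $nM/\varepsilon^4$ | $M2^{\tilde O(n)}$ | exponential, classical |
| **This work, $\kappa$-flat input** | $\sqrt\kappa\,M/\varepsilon^5$ | same | $n/\varepsilon^2$ qubits |
| **This work, any input** | $2^{n/2}M/\varepsilon^5$ | same | $n/\varepsilon^2$ qubits |

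*Table 1. Cost of estimating all derivatives to error $\varepsilon$.*

At constant $\kappa$ and $\varepsilon$, the exponent of $M$ falls from $3/2$ to $1$. This is optimal up to logarithms, because the output has $M$ entries. More generally, the bound improves on $M^{3/2}/\varepsilon$ whenever $M\varepsilon^8$ exceeds $\kappa$ by more than the hidden logarithmic factors. For pure inputs at fixed accuracy, this is the overparameterized regime $M\gg2^n$.

## 3. Discussion

The value of $\kappa$ need not be known. In Lemma 3, condition (4) is used only to bound the number of updates. The accuracy of a checkpoint is certified by the final comparison. One can therefore try $\kappa=2,4,8,\dots$, with summable failure budgets, until no window aborts.

A bound on the purity also suffices. Suppose that $2^n\mathrm{Tr}\rho^2\le\kappa_2$. The eigenvalues above $16\kappa_2/(\eta2^n)$ have total weight at most $\eta/16$. Replacing that part of $\rho$ by a multiple of the identity gives a $(1+16\kappa_2/\eta)$-flat state within trace norm $\eta/8$. Theorem 2 then gives the cost $\tilde O(\sqrt{\kappa_2}\,G\varepsilon^{-11/2})$.

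The algorithm measures several registers jointly. For unknown inputs this cannot be avoided in general. The single-copy obstruction in [9] rests on the lower bound of [24], whose hard states are already 2-flat.

The result has limits. It gives no improvement for a single pure input when $2^n\ge M$, so it settles the question of [9] for inputs with polylogarithmic $\kappa$ and not for all inputs. Neither $\sqrt\kappa$ nor $\varepsilon^{-5}$ is claimed to be optimal, and the constants are large. The analysis assumes noiseless gates and their inverses, so it concerns fault-tolerant machines. Like other additive-error methods, it does not resolve exponentially small gradients.

## 4. Conclusion

Learned checkpoints allow a quantum circuit to be restarted from the middle without copying its state. Applied recursively, they give the full gradient of any circuit with overhead $\tilde O(\sqrt\kappa)$ at fixed accuracy, counting both quantum and classical work. This replaces the factor $2^n$ of simulated backpropagation by $2^{n/2}$ in the worst case. For gate learning, and for regression and classification with a flat average input, the total cost is nearly linear in the size of the circuit.

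## Appendix

### A. Proof of Lemma 1

This is a form of threshold search [14], carried along the circuit as in [9]. A direct proof is given to make the gate count explicit.

Set $\beta=(2/\eta)\ln(100M)$ and $N=\lceil1000\beta^2\rceil$. Take $N$ copies of each state, and let $\Xi$ be a unit vector purifying them. Let $X_j$ be the average of $A_j$ over the copies of $\omega$, minus its average over the copies of $\sigma$. Define

$$q(x)=\min\{1,e^{\beta(|x|-\eta)}\},\qquad C_j=I-q(X_j),\qquad S_j=(I-C_j^2)^{1/2}. \tag{20}$$

A sweep performs, for $j=a,\dots,b$, the measurement with Kraus operators $C_j$ (continue) and $S_j$ (stop).

*Implementation.* At step $j$, apply $V_j$ to all $2N$ registers. In this frame $A_j$ is the Pauli string $Q_j$. Compute the signed sum of its $2N$ eigenvalues into a counter. Rotate a flag qubit according to the counter, uncompute the counter, and measure the flag. The counter has $2N+1$ possible values, so the rotation costs $\tilde O(N)$ gates. A sweep thus costs $\tilde O(NG_J)$.

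*Disturbance.* In the state $\Xi$, the variable $\zeta=X_j-\Delta_j$ is a sum of $2N$ independent centered terms, each with range of length $2/N$. Hoeffding's lemma gives $\mathbb Ee^{t\zeta}\le e^{t^2/N}$. Hence

$$\mathbb E(e^{\beta|\zeta|}-1)^2\le2\,\mathbb E\cosh(2\beta\zeta)-2\le2(e^{4\beta^2/N}-1)<\tfrac1{100}. \tag{21}$$

Put $q_j=q(\Delta_j)$. Since $\ln q$ is $\beta$-Lipschitz, $|q(x)-q_j|\le q_j(e^{\beta|x-\Delta_j|}-1)$. Therefore

$$\|C_j\Xi-(1-q_j)\Xi\|\le q_j/10. \tag{22}$$

Record the stopping index coherently. Step $j$ is then an isometry that maps $|\mathrm{go}\rangle\phi$ to $|\mathrm{go}\rangle C_j\phi+|j\rangle S_j\phi$ and fixes the branches already stopped. Put $\pi_j=\prod_{i=a}^j(1-q_i)$, with $\pi_{a-1}=1$. By (22) and induction, the final vector is

$$\pi_b|\mathrm{go}\rangle\Xi+\sum_j\pi_{j-1}|j\rangle S_j\Xi+E,\qquad
\|E\|\le\frac1{10}\sum_j\pi_{j-1}q_j\le\frac1{10}. \tag{23}$$

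*Detection.* Suppose that some $|\Delta_j|>\eta$. Then $q_j=1$ and $\pi_b=0$. For any index with $|\Delta_i|\le\eta/2$, we have $q_i\le1/(100M)$, and (22) gives

$$\|S_i\Xi\|^2\le2\langle\Xi|q(X_i)|\Xi\rangle\le2.2\,q_i\le0.022/M.$$

By (23), the probability of stopping at such an index, or of not stopping, is at most $(\sqrt{0.022}+0.1)^2<1/2$.

After a stop at $j$, use fresh copies to estimate $\Delta_j$ to error $\eta/8$. Return $j$ and the sign of the estimate if its magnitude is at least $3\eta/8$. When the estimates are accurate, any returned pair has $s\Delta_j\ge\eta/4$, and any stop with $|\Delta_j|>\eta/2$ is returned.

Declare agreement if $\lceil\log_2(2/\delta')\rceil$ independent sweeps return nothing. With $\tilde O(\eta^{-2})$ copies, all the estimates are accurate except with probability $\delta'/2$. The total error probability is at most $\delta'$. ∎

### B. Proof of Lemma 2

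We filter half of a maximally entangled state and amplify, as in Gibbs sampling [25]. A unitary *block-encodes* a matrix if that matrix is its block with all ancillas in $|0\rangle$. Three published facts are used.

1. A function analytic and bounded by 1 inside the Bernstein ellipse of parameter $\varrho>1$ has a degree-$k$ Chebyshev truncation with error at most $2\varrho^{-k}/(\varrho-1)$ on $[-1,1]$ [26, Theorem 8.2].
2. Let a Hermitian matrix $X$ be block-encoded with $c$ ancillas, and let $p$ be a real polynomial of degree $k$ with $|p|\le1/2$ on $[-1,1]$. Then $p(X)$ can be block-encoded to error $\xi$ with $c+2$ ancillas. This takes $O(k)$ possibly controlled uses of the encoding and its inverse, and $O((c+1)k)$ other gates. The angles depend only on $p$ and $\xi$, and are computable in time $\mathrm{poly}(k,\log(1/\xi))$ [27, Theorem 56].
3. If a circuit has success amplitude $\sin\vartheta$, then for odd $r$, amplitude amplification with $r$ uses of the circuit or its inverse has success amplitude $\sin r\vartheta$. The state conditioned on success is unchanged [28].

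*Encoding $H$.* Introduce an index register. For $j=a,\dots,b$, apply $V_j$ and then apply $Q_j$ controlled on the index being $j$. Afterwards undo $V_b\cdots V_a$. This implements $\sum_j|j\rangle\langle j|\otimes A_j$ with $\tilde O(G_J)$ gates, and acts as the identity on other index values.

Write $H/B$ as a convex combination of the operators $\mathrm{sign}(b_j)A_j$, $I$ and $-I$, splitting unused weight equally between the last two. The square roots of the weights can be prepared on the index register with $\tilde O(|J|)$ gates. Preparing them, applying the selected operator with its sign, and undoing the preparation block-encodes $H/B$.

*Filtering.* On the strip $|\mathrm{Im}\,x|\le\pi/(2B)$, the number $1+e^{-Bx}$ has real part at least 1. Thus $\frac12\sqrt{F(Bx)}$ is analytic and bounded by $1/2$ there. The strip contains the ellipse with $\varrho=1+1/B$. Fact 1, followed by a slight rescaling to keep $|p|\le1/2$, gives an approximation of error $O(\xi)$ and degree $O(B\log(B/\xi))$.

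By Fact 2, we can block-encode $\frac12\sqrt{F(H)}$ to error $O(\xi)$ with $\tilde O(BG_J)$ gates, provided $\log(1/\xi)=O(\ell)$. The polynomial is the same for all checkpoints. Its angles form the table mentioned in Theorem 1.

Apply this encoding to half of a maximally entangled state on two copies of the register. For the exact filter, the success amplitude is $\sin\vartheta=\sqrt{z_H/4\kappa}\le1/2$. On success, the reduced state is $\sigma_H/z_H$.

*Amplifying.* Let $r$ be the largest odd integer not exceeding $\sqrt\kappa$, so that $r\ge\sqrt\kappa/3$. Using $\sin\vartheta\le\vartheta\le(\pi/3)\sin\vartheta$ and $z_H\in[1/2,2]$, we get

$$0.11\le r\vartheta\le0.75. \tag{24}$$

By Fact 3, one amplified trial costs $\tilde O(\sqrt\kappa BG_J)$ gates and succeeds with probability $P(z_H)=\sin^2r\vartheta\ge0.01$. So $O(\log(1/\delta'))$ trials produce a copy except with probability $\delta'/2$. Moreover,

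$$P'(z)=\sin(2r\vartheta)\,\frac{r\tan\vartheta}{2z}$$

is bounded below by an absolute positive constant on $[1/2,2]$. The success frequency in $O(\eta^{-2}\log(1/\delta'))$ trials therefore determines $z_H$ to error $\eta/128$, with probability at least $1-\delta'$.

The approximate filter changes the success vector by $O(\xi)$, and that vector has norm $\Theta(\kappa^{-1/2})$. The conditional state and the amplified success probability thus change by $O(\sqrt\kappa\,\xi)$. Taking $\xi$ to be a sufficiently small constant multiple of $\eta\delta'/\sqrt\kappa$ proves both claims. ∎

## References

[1] K. Mitarai, M. Negoro, M. Kitagawa, K. Fujii, Quantum circuit learning, Phys. Rev. A 98, 032309 (2018).

[2] M. Watabe, K. Shiba, M. Sogabe, K. Sakamoto, T. Sogabe, Quantum circuit parameters learning with gradient descent using backpropagation, arXiv (October 2019).

[3] T. Jones, J. Gacon, Efficient calculation of gradients in classical simulations of variational quantum algorithms, arXiv:2009.02823.

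[4] M. Schuld et al., Evaluating analytic gradients on quantum hardware, arXiv:1811.11184.

[5] A. Gilyén, S. Arunachalam, N. Wiebe, Optimizing quantum optimization algorithms via faster quantum gradient computation, SODA 2019.

[6] W. J. Huggins et al., Nearly optimal quantum algorithm for estimating multiple expectation values, arXiv:2111.09283.

[7] P. Sinha, Dimension independent and computationally efficient shadow tomography, STOC 2025.

[8] S. Chen, R. O'Donnell, A. Pelecanos, J. Wright, Online shadow tomography matching the classical bounds, arXiv:2607.29686.

[9] A. Abbas et al., On quantum backpropagation, information reuse, and cheating measurement collapse, arXiv:2305.13362.

[10] D. Li, The one and the many: polynomial-time shadow tomography, arXiv:2612.32995.

[11] J. Bowles, D. Wierichs, C.-Y. Park, Backpropagation scaling in parameterised quantum circuits, Quantum 9, 1873 (2025).

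[12] A. Griewank, Achieving logarithmic growth of temporal and spatial complexity in reverse automatic differentiation, Optim. Methods Softw. 1, 35 (1992).

[13] S. Aaronson, Shadow tomography of quantum states, STOC 2018.

[14] C. Bădescu, R. O'Donnell, Improved quantum data analysis, STOC 2021.

[15] F. G. S. L. Brandão et al., Quantum SDP solvers: large speed-ups, optimality, and applications to quantum learning, arXiv:1710.02581.

[16] J. van Apeldoorn, A. Gilyén, Improvements in quantum SDP-solving with applications, ICALP 2019.

[17] R. King, D. Gosset, R. Kothari, R. Babbush, Triply efficient shadow tomography, arXiv:2404.19211.

[18] L. Trevisan, M. Tulsiani, S. Vadhan, Regularity, boosting, and efficiently simulating every high-entropy distribution, CCC 2009.

[19] N. Liu, M. M. Wilde, Fermi-Dirac thermal measurements: a framework for quantum hypothesis testing and semidefinite optimization, arXiv:2603.04061.

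[20] F. M. Sbahi et al., Provably efficient variational generative modeling of quantum many-body systems via quantum-probabilistic information geometry, arXiv:2206.04663.

[21] D. Li et al., Efficient quantum gradient and higher-order derivative estimation via generalized Hadamard test, arXiv:2408.05406.

[22] S. Khatri et al., Quantum-assisted quantum compiling, arXiv:1807.00800.

[23] E. Knill, R. Laflamme, Power of one bit of quantum information, Phys. Rev. Lett. 81, 5672 (1998).

[24] S. Chen, J. Cotler, H.-Y. Huang, J. Li, Exponential separations between learning with and without quantum memory, FOCS 2021.

[25] D. Poulin, P. Wocjan, Sampling from the thermal quantum Gibbs state and evaluating partition functions with a quantum computer, Phys. Rev. Lett. 103, 220502 (2009).

[26] L. N. Trefethen, *Approximation Theory and Approximation Practice*, SIAM (2013).

[27] A. Gilyén, Y. Su, G. H. Low, N. Wiebe, Quantum singular value transformation and beyond, arXiv:1806.01838.

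[28] G. Brassard, P. Høyer, M. Mosca, A. Tapp, Quantum amplitude amplification and estimation, arXiv:quant-ph/0005055.
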